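\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{tikz}
\usetikzlibrary{arrows.meta}

\setlist[enumerate]{label=\textup{(\arabic*)}, ref=(\arabic*)}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title{A solvable automaton group can act totally non-freely}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We construct a solvable, level-transitive group, generated by a four-state Mealy automaton, for which distinct points of the boundary of the tree have distinct stabilisers. Hence total non-freeness does not imply weak branchness, which answers a question of Grigorchuk and Savchuk. The example has the least possible derived length, and no solvable example exists on the binary tree. For just-infinite groups, the question has a positive answer.
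\end{abstract}

\maketitle

\section{Introduction}

An invertible Mealy automaton over an alphabet $A$ is a finite device whose states rewrite words in $A$ one letter at a time (Figure \ref{figure:Automaton} shows the one studied here). Its states generate a group of automorphisms of the rooted tree $A^*$, and this group acts on the boundary $A^\omega$, preserving the uniform measure.

\begin{figure}[h]
\centering
\begin{tikzpicture}[->,>=Stealth,shorten >=1pt,auto,semithick,
  state/.style={draw,circle,minimum size=8mm}]
  \node[state] (a) at (-4,0) {$a$};
  \node[state] (e) at (0,0) {$1$};
  \node[state] (b) at (4,0) {$b_\sigma$};
  \path (a) edge node {$(0,y)|(1,y)$} (e)
        (a) edge [loop above] node {$(1,y)|(0,y)$} (a)
        (b) edge node [above] {$(1,y)|(1,\sigma(y))$} (e)
        (b) edge [loop above] node {$(0,y)|(0,y)$} (b)
        (e) edge [loop below] node {$(x,y)|(x,y)$} (e);
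\end{tikzpicture}
\caption{An automaton over $\{0,1\}\times\{0,1,2\}$. There are two states $b_\sigma$, one for $\sigma=(0\,1\,2)$ and one for $\sigma=(0\,1)$.}\label{figure:Automaton}
\end{figure}

Two opposite behaviours occur among such actions. An action is \emph{essentially free} if almost every point has trivial stabiliser, as happens for the usual automaton generating the lamplighter group \cite{GZ}. It is \emph{totally non-free}, in the terminology of Vershik \cite{Ver}, if the points of some set of full measure have pairwise distinct stabilisers. The standard source of totally non-free actions is the class of weakly branch groups, which includes the first Grigorchuk group \cite{BG,Gri11}. In these groups, any two points are told apart by an element supported in a small neighbourhood of one of them.

Grigorchuk and Savchuk asked whether, for automaton groups, this is the only source: if a group generated by a finite automaton acts totally non-freely on the boundary, must it be weakly branch (\cite{GS}, Section 5)? We are not aware of an answer in the literature. Weakly branch groups satisfy no law, by a theorem of Ab\'ert \cite{Abe}, so a positive answer would force all such groups to be far from solvable. We show by an elementary construction that even this consequence fails (Theorem \ref{thm:Main}):

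\begin{thm*}
The automaton of Figure \ref{figure:Automaton} generates a level-transitive solvable group $G$ of derived length $3$, and distinct points of $A^\omega$ have distinct stabilisers in $G$. No quotient of a subgroup of $G$ is weakly branch.
\end{thm*}

We also prove that this example cannot be improved in several natural directions (Theorem \ref{thm:Restrictions}):

\begin{thm*}
Let $G$ be a level-transitive automaton group acting totally non-freely on $A^\omega$. Then $G$ is not metabelian, nor even nilpotent-by-Noetherian. If $|A|=2$, then $G$ is not solvable. If $G$ is just-infinite, then it is a branch group.
\end{thm*}

Section \ref{sec:Preliminaries} collects the definitions and the known results that we use. Both theorems are proved in Section \ref{sec:Proof}. In Section \ref{sec:Remarks}, we check that our group is self-replicating and contracting, and we give some further examples, including a counterexample on the binary tree.

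\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Trees and stabilisers}

Throughout, $A$ is a finite set with at least two elements. We view the set $A^*$ of finite words as a rooted tree, and we equip its boundary $A^\omega$ with the uniform Bernoulli measure. We write $v\leq \xi$ if $v$ is a prefix of $\xi$. Letters are indexed by $\NN=\{0,1,2,\dots\}$.

Let $G\leq \Aut(A^*)$. The stabilisers of $v\in A^*$ and of $\xi\in A^\omega$ are denoted by $G_v$ and $G_\xi$, and the pointwise stabiliser of $A^n$ by $\St(n)$. We also put
\[K_v=\{g\in G \mid g \text{ fixes every point of } vA^\omega\}.\]
This is a normal subgroup of $G_v$. As $v$ runs through the prefixes of $\xi$, the groups $G_v$ decrease to $G_\xi$, while the groups $K_v$ form an increasing chain inside $G_\xi$.

The group $G$ is \emph{level-transitive} if it is transitive on $A^n$ for all $n$. In that case, every orbit in $A^\omega$ is dense. Consequently, a non-trivial normal subgroup of $G$ has no global fixed point in $A^\omega$.

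\subsection{Automaton groups}

The \emph{section} of $g\in \Aut(A^*)$ at $v\in A^*$ is the automorphism $g|_v$ defined by
\[g\cdot (vw)=(g\cdot v)(g|_v\cdot w).\]
We say that $g$ is \emph{finite-state} if it has finitely many distinct sections. Since $(gh)|_v=g|_{h\cdot v}\,h|_v$, the finite-state automorphisms form a group, and this group is countable.

An \emph{automaton group} is a group generated by a finite set $Q\subseteq \Aut(A^*)$ that is closed under taking sections. The corresponding automaton has $Q$ as its set of states, with an arrow labelled $x|(q\cdot x)$ from $q$ to $q|_x$ for all $q\in Q$ and $x\in A$.

\subsection{Weakly branch and just-infinite groups}

Given a group acting on a spherically homogeneous rooted tree, the \emph{rigid stabiliser} of a vertex is the subgroup of elements that act trivially outside the subtree below this vertex. A faithful level-transitive action is \emph{weakly branch} if all rigid stabilisers are non-trivial. It is \emph{branch} if the rigid stabilisers of the vertices of each level generate a subgroup of finite index. A group is (weakly) branch if it has a (weakly) branch action on some tree.

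A group is \emph{just-infinite} if it is infinite and all its non-trivial normal subgroups have finite index. It is \emph{Noetherian} if every increasing chain of subgroups is eventually constant.

We will use the following known results.
\begin{enumerate}[label=\textup{(F\arabic*)}, ref=(F\arabic*)]
\item\label{fact:Law} A weakly branch group satisfies no non-trivial law. In particular, it is not solvable \cite{Abe}.
\item\label{fact:Normal} In a weakly branch group, any two non-trivial normal subgroups intersect non-trivially. Indeed, both contain the derived subgroup of the rigid stabiliser of every sufficiently deep vertex, and this derived subgroup is non-trivial \cite{Gri00,BGS}.
\item\label{fact:Trichotomy} A finitely generated just-infinite group is either branch, or has a normal subgroup of finite index of the form $L_1\times\dots\times L_k$, where the $L_i$ are copies of a group $L$ that is simple or hereditarily just-infinite (\cite{Gri00}, based on \cite{Wil}). In the second case, every normal subgroup of finite index of $L$ is just-infinite.
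\end{enumerate}

\section{Proofs of the theorems}\label{sec:Proof}

We begin with the restrictions, since one of them determines the derived length of our example.

\subsection{Restrictions on totally non-free actions}

The first lemma is the only place where the finiteness of the set of sections is needed. The argument is that of Kambites, Silva and Steinberg \cite{KSS}.

\begin{lemma}\label{lemma:Generic}
Let $G\leq \Aut(A^*)$ consist of finite-state automorphisms. Then $G_\xi=\bigcup_{v\leq \xi}K_v$ for almost every $\xi\in A^\omega$.
\end{lemma}
\begin{proof}
Fix $g\in G$. As $g$ has finitely many sections, there is an $\ell\geq 1$ such that each of its non-trivial sections moves a word of length $\ell$. Let
\[E_n=\{v\in A^{n\ell}\mid g\cdot v=v \text{ and } g|_v\neq 1\}.\]
Every word of $E_{n+1}$ extends a word of $E_n$, and a word of $E_n$ has at most $|A|^\ell-1$ extensions in $E_{n+1}$. The measure of $E_nA^\omega$ is thus at most $(1-|A|^{-\ell})^n$.

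If $g$ belongs to $G_\xi$ but to no $K_v$ with $v\leq \xi$, then $\xi\in E_nA^\omega$ for every $n$. Such points form a null set, and we conclude because $G$ is countable.
\end{proof}

\begin{lemma}\label{lemma:SelfNormalising}
Let $G$ be a level-transitive group of finite-state automorphisms acting totally non-freely on $A^\omega$. Then there is a point $\xi\in A^\omega$ whose stabiliser $H=G_\xi$ has the following properties:
\begin{enumerate}
\item $H=\bigcup_{v\leq \xi}K_v$;
\item $H$ is its own normaliser in $G$;
\item $H$ is not normal in $G_v$ for any $v\leq \xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be a set of full measure whose points have pairwise distinct stabilisers and satisfy the conclusion of Lemma \ref{lemma:Generic}. After intersecting its countably many translates, we may assume that $Z$ is $G$-invariant. Take any $\xi\in Z$, so that (1) holds.

If $g$ normalises $H$, then $G_{g\cdot \xi}=gHg^{-1}=G_\xi$, and therefore $g\cdot \xi=\xi$. This proves (2). Finally, $G_v$ is transitive on the children of $v$, so $G_v\neq H$, and (3) follows from (2).
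\end{proof}

For the binary tree, we need a way of producing fixed vectors in modules.

\begin{lemma}\label{lemma:FixedVector}
Let $H$ be a solvable group acting by automorphisms on an abelian group $V\neq 0$, and let $p$ be a prime. Suppose that
\begin{enumerate}
\item $(h-1)V$ is finite for every $h\in H$;
\item every finite subgroup of $V$ maps injectively to some quotient $H$-module which is a finite $p$-group, and on which $H$ acts through a $p$-group.
\end{enumerate}
Then $H$ fixes a non-zero element of $V$.
\end{lemma}
\begin{proof}
Let $H=H^{(0)}\geq H^{(1)}\geq\dots\geq H^{(d)}=1$ be the derived series, and let $V_i$ be the submodule of vectors fixed by $H^{(i)}$. We have $V_d=V\neq 0$, so it is enough to show that $V_{i+1}\neq 0$ implies $V_i\neq 0$.

This is clear if $H^{(i)}$ acts trivially on $V_{i+1}$. Otherwise, choose $h\in H^{(i)}$ such that $F=(h-1)V_{i+1}$ is non-zero. By (1), the group $F$ is finite. It is invariant under $H^{(i)}$, because $H^{(i)}$ acts on $V_{i+1}$ through an abelian group. By (2), $F$ is a $p$-group on which $H^{(i)}$ acts through a $p$-group. Hence $F$ contains a non-zero vector fixed by $H^{(i)}$.
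\end{proof}

\begin{thm}\label{thm:Restrictions}
Let $G$ be a level-transitive group of finite-state automorphisms acting totally non-freely on $A^\omega$.
\begin{enumerate}
\item\label{item:Nilpotent} There is no nilpotent normal subgroup $N$ of $G$ such that $G/N$ is Noetherian. In particular, if $G$ is finitely generated, then it is not metabelian.
\item\label{item:Binary} If all the groups $G/\St(n)$ are $p$-groups for some prime $p$, as is the case when $|A|=2$, then $G$ is not solvable.
\item\label{item:JustInfinite} If $G$ is finitely generated and just-infinite, then it is a branch group.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\xi$ and $H=G_\xi$ be as in Lemma \ref{lemma:SelfNormalising}. In this proof, $v$ and $w$ always denote prefixes of $\xi$.

\ref{item:Nilpotent} Suppose that such an $N$ exists. The chain of subgroups $K_vN/N$ is eventually constant, so $HN=K_vN$ for some $v$. As $K_v\leq H$, this gives
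\[H=K_v(H\cap N).\]
Note that $H\cap N\leq G_v\cap N$. If equality holds, then $H$ is a product of two normal subgroups of $G_v$, which contradicts Lemma \ref{lemma:SelfNormalising}. Otherwise, $H\cap N$ is a proper subgroup of the nilpotent group $G_v\cap N$, so it is normalised by some $g\in (G_v\cap N)\setminus H$. Since $g$ also normalises $K_v$, it normalises $H$, and this again contradicts Lemma \ref{lemma:SelfNormalising}.

\ref{item:Binary} Suppose that $G$ is solvable, and let $M$ be a non-trivial abelian normal subgroup. It does not fix $\xi$, so
\[V=M/(M\cap H)\]
is non-zero. The group $H$ acts on $V$ by conjugation, and we verify the two hypotheses of Lemma \ref{lemma:FixedVector}.

An element $h\in H$ lies in some $K_v$, and then
\[[h,M\cap G_v]\leq M\cap K_v\leq M\cap H.\]
Thus the endomorphism $h-1$ vanishes on a subgroup of finite index of $V$, and its image is finite.

Next, the subgroups $M\cap G_v$ are normalised by $H$ and decrease to $M\cap H$. Hence any finite subgroup of $V$ maps injectively to $M/(M\cap G_v)$ once $v$ is long enough. If $n$ is the length of $v$, this module is a quotient of $M\St(n)/\St(n)$. It is therefore a finite $p$-group, and the action of $H$ on it factors through a subgroup of $G/\St(n)$.

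Lemma \ref{lemma:FixedVector} now gives $m\in M\setminus H$ whose image in $V$ is fixed by $H$. This means that $[m^{\pm1},H]\leq M\cap H$, so $m$ normalises $H$, a contradiction.

\ref{item:JustInfinite} Suppose that $G$ is not branch, and let $N=L_1\times\dots\times L_k$ and $L$ be as in \ref{fact:Trichotomy}. If $L$ were virtually abelian, then $G$ would be finitely generated and virtually abelian, hence Noetherian, which is excluded by \ref{item:Nilpotent}.

It follows that a normal subgroup $C$ of finite index in $L$ has trivial centraliser in $L$. Indeed, this centraliser is normal. If it were non-trivial, it would have finite index, and its intersection with $C$ would be an abelian subgroup of finite index. In particular, for all $i$ and $n$, the group
\[C_{i,n}=L_i\cap \St(n)\]
is just-infinite and has trivial centraliser in $L_i$.

Let $I=\{i\mid H\cap L_i\neq 1\}$ and $L_I=\prod_{i\in I}L_i$. Choose $v$ such that $K_v\cap L_i\neq 1$ for all $i\in I$, and let $n$ be its length. For $i\in I$, we have
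\[1\neq [K_v\cap L_i,C_{i,n}]\leq K_v\cap C_{i,n}.\]
So $K_v\cap C_{i,n}$ is a non-trivial normal subgroup of $C_{i,n}$, and it has finite index in $L_i$. Therefore, $K_v\cap L_I$ has finite index in $L_I$.

For $j\notin I$ and $w$ of any length $r$, we have
\[[K_w\cap N,C_{j,r}]\leq K_w\cap L_j=1.\]
The $j$-th coordinate of an element of $K_w\cap N$ thus centralises $C_{j,r}$, so it is trivial. Taking the union over $w$, we obtain $H\cap N\leq L_I$.

As $N$ has finite index in $G$, the last two paragraphs show that $K_v$ has finite index in $H$. The chain $(K_w)$ is then eventually constant, so $H=K_w$ for some $w$. But $K_w$ is normal in $G_w$, which contradicts Lemma \ref{lemma:SelfNormalising}.
\end{proof}

\subsection{The solvable example}

For the rest of this section, let $Y=\{0,1,2\}$ and $A=\{0,1\}\times Y$. We identify the sequence $(x_0,y_0)(x_1,y_1)\dots$ with the pair $(x,y)\in \ZZ_2\times Y^\omega$, where $x=\sum_k x_k2^k$ is a $2$-adic integer. We write $\nu\colon \ZZ_2\to \NN\cup\{\infty\}$ for the $2$-adic valuation.

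The group $\bigoplus_{\NN}\Sym(Y)$ acts coordinatewise on $Y^\omega$ with pairwise distinct stabilisers, but it is not finitely generated. To obtain finite generation, we let an adding machine select the coordinate on which a permutation acts. This device is related to the tree-wreathing of Brunner and Sidki \cite{BS}.

\begin{defn}\label{defn:Group}
Let $a$ be the map $(x,y)\mapsto (x+1,y)$. For $\sigma\in \Sym(Y)$, let $b_\sigma$ be the map that applies $\sigma$ to the coordinate $y_{\nu(x)}$ and changes nothing else; the points with $x=0$ are fixed. We set
\[G=\langle a,\ b_{(0\,1\,2)},\ b_{(0\,1)}\rangle.\]
\end{defn}

Since $\nu(x)$ is the position of the first digit $1$ of $x$, these maps are exactly the non-trivial states of the automaton in Figure \ref{figure:Automaton}. The map $\sigma\mapsto b_\sigma$ is a homomorphism, so $G$ contains $b_\sigma$ for every $\sigma\in \Sym(Y)$. For $n\in \ZZ$, we put
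\[b_{\sigma,n}=a^nb_\sigma a^{-n}.\]

\begin{rem}\label{remark:AnyCoordinate}
The element $b_{\sigma,n}$ acts on $(x,y)$ by applying $\sigma$ to $y_{\nu(x-n)}$. Given $x\in \ZZ_2$ and $k\in \NN$, there is an integer $n$ with $\nu(x-n)=k$: take $n\equiv x+2^k \pmod{2^{k+1}}$. Thus, over any given $x$, we can apply any permutation to any single coordinate of $y$.
\end{rem}

\begin{lemma}\label{lemma:Solvable}
The group $G$ is level-transitive and solvable of derived length at most $3$.
\end{lemma}
\begin{proof}
The powers of $a$ are transitive on the residues of $x$ modulo $2^m$, and by Remark \ref{remark:AnyCoordinate} we can then adjust $y_0,\dots,y_{m-1}$ one after the other. So $G$ is transitive on $A^m$.

Let $N$ be the subgroup generated by all the $b_{\sigma,n}$. It is normal, and $G/N$ is generated by the image of $a$. Each element of $N$ preserves $x$, and acts on the coordinate $y_k$ by a permutation that depends only on $x$ and $k$. Hence $N$ embeds in $\Sym(Y)^{\ZZ_2\times \NN}$, which is metabelian.
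\end{proof}

\begin{prop}\label{prop:DistinctStabilisers}
If $\xi$ and $\eta$ are distinct points of $A^\omega$, then some element of $G$ fixes $\xi$ and moves $\eta$.
\end{prop}
\begin{proof}
Write $\xi=(x,y)$ and $\eta=(x',y')$.

Suppose first that $x=x'$, and pick $k$ with $y_k\neq y'_k$. Choose $n\in \ZZ$ with $\nu(x-n)=k$, and let $\sigma$ be the transposition of $Y$ whose only fixed point is $y_k$. Then $b_{\sigma,n}$ fixes $\xi$ and moves $\eta$.

Suppose now that $x\neq x'$, and let $j=\nu(x-x')$. Choose $m,n\in \ZZ$ such that
\[\nu(x'-m)=j+1 \quad\text{and}\quad \nu(x'-n)=j+2.\]
Both valuations exceed $j$, so $\nu(x-m)=\nu(x-n)=j$. Let $\sigma=(0\,1\,2)$ and
\[g=b_{\sigma,m}b_{\sigma,n}^{-1}.\]
At $\xi$, the two factors act on the same coordinate $y_j$ and cancel, so $g$ fixes $\xi$. At $\eta$, they apply $\sigma$ to $y'_{j+1}$ and $\sigma^{-1}$ to $y'_{j+2}$. Since $\sigma$ has no fixed point, $g$ moves $\eta$.
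\end{proof}

\begin{thm}\label{thm:Main}
The automaton group $G$ of Definition \ref{defn:Group} is level-transitive and solvable of derived length $3$. Distinct points of $A^\omega$ have distinct stabilisers in $G$, so the action is totally non-free. No quotient of a subgroup of $G$ is weakly branch.
\end{thm}
\begin{proof}
Level-transitivity and the upper bound on the derived length are given by Lemma \ref{lemma:Solvable}, and the statement on stabilisers by Proposition \ref{prop:DistinctStabilisers}. By Theorem \ref{thm:Restrictions}\ref{item:Nilpotent}, $G$ is not metabelian. Finally, every quotient of a subgroup of $G$ is solvable, so it is not weakly branch by \ref{fact:Law}.
\end{proof}

\section{Remarks and examples}\label{sec:Remarks}

Two hypotheses are often added in the study of automaton groups. A level-transitive automaton group is \emph{self-replicating} if each of its elements is the section $g|_z$ of some $g$ fixing $z$, where $z$ is a given letter. It is \emph{contracting} if there is a finite set that contains all sufficiently deep sections of each element. Adding them does not change the answer to the question.

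\begin{prop}
The group $G$ of Theorem \ref{thm:Main} is self-replicating and contracting.
\end{prop}
\begin{proof}
The elements $a^2$ and $b_\sigma$ fix the letter $(0,0)$, and their sections there are $a$ and $b_\sigma$. Hence $G$ is self-replicating.

Consider a word of length $m$ whose binary digits represent the integer $u$, with $0\leq u<2^m$. At this word, the section of $a^r$ is $a^{\lfloor (u+r)/2^m\rfloor}$. The section of $b_{\sigma,n}$ is $b_{\sigma,\lfloor n/2^m\rfloor}$ if $n\equiv u \pmod{2^m}$, and is trivial otherwise.

Any $g\in G$ can be written as $b_{\sigma_1,n_1}\cdots b_{\sigma_s,n_s}a^r$. If $m$ is large, then $|r|<2^m$, $|n_i|<2^m$ for all $i$, and distinct values among the $n_i$ are incongruent modulo $2^m$. The factors $b_{\sigma_i,n_i}$ do not change binary digits, so at a given word of length $m$, those with a non-trivial section all have the same index $n_i$. Every section of $g$ at depth $m$ therefore lies in the finite set
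\[\{b_{\sigma,\epsilon}\,a^\delta \mid \sigma\in \Sym(Y),\ \epsilon\in\{-1,0\},\ \delta\in\{-1,0,1\}\}.\qedhere\]
\end{proof}

By Theorem \ref{thm:Restrictions}\ref{item:Binary}, a solvable example needs at least three letters, and ours uses six. We have not determined the least possible number. The original question nevertheless has a negative answer on two letters as well, as the following product construction shows. Related diagonal actions of branch groups were studied by Dudko and Grigorchuk \cite{DG}.

\begin{example}\label{example:Binary}
Let $\Gamma$ be the first Grigorchuk group and $Q$ the set of states of its automaton. Its action on $\{0,1\}^*$ is weakly branch, and distinct points $\xi,\eta$ of the boundary have distinct stabilisers. Indeed, let $v$ be a prefix of $\eta$ that is not a prefix of $\xi$. The rigid stabiliser of $v$ fixes $\xi$. It does not fix $\eta$, since it is a non-trivial normal subgroup of $\Gamma_v$, which is level-transitive on the subtree below $v$.

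Let $(g,h)\in \Gamma\times\Gamma$ act on a binary sequence by applying $g$ to the subsequence of letters in even positions, and $h$ to the subsequence of letters in odd positions. This is a faithful level-transitive action on $\{0,1\}^*$, and
\[(g,h)|_z=(h,g|_z)\]
for every letter $z$. The finite generating set $(Q\times\{1\})\cup(\{1\}\times Q)$ is thus closed under sections, so $\Gamma\times\Gamma$ is an automaton group on two letters.

The stabiliser of the sequence obtained by interleaving $\xi$ and $\eta$ is $\Gamma_\xi\times\Gamma_\eta$, so the action is totally non-free. However, the two factors are normal and intersect trivially, so $\Gamma\times\Gamma$ is not weakly branch by \ref{fact:Normal}.
\end{example}

The conclusion of Theorem \ref{thm:Restrictions}\ref{item:JustInfinite} concerns the group, and does not hold for the given action in general.

\begin{example}
Let $\Gamma\times\Gamma$ act coordinatewise on sequences over $\{0,1\}^2$, and adjoin the state $s$ that exchanges the two coordinates of every letter. This realises $W=\Gamma\wr(\ZZ/2\ZZ)$ as a level-transitive automaton group. Its action is totally non-free, since that of $\Gamma\times\Gamma$ is.

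The subgroup $\Gamma\times\Gamma$ has trivial centraliser in $W$. By taking commutators, we see that a non-trivial normal subgroup of $W$ meets one of the two factors non-trivially, hence both. As $\Gamma$ is just-infinite \cite{Gri00}, so is $W$.

Yet the rigid stabiliser of every letter is trivial. If $g$ moves $\xi$, then $(g,h)$ moves $(\xi,\eta)$ for all $\eta$, and symmetrically for $h$. An element outside $\Gamma\times\Gamma$ has the form $(\xi,\eta)\mapsto (g\cdot\eta,h\cdot\xi)$, so it fixes no non-empty open set pointwise.
\end{example}

Finally, Grigorchuk and Savchuk also asked whether an automaton group can act neither essentially freely nor totally non-freely (\cite{GS}, Question 1). Removing one state from Figure \ref{figure:Automaton} gives such a group.

\begin{example}
Let $\sigma=(0\,1\,2)$ and $G_0=\langle a,b_\sigma\rangle$. The proof of Lemma \ref{lemma:Solvable} shows that this automaton group is level-transitive and metabelian. By Theorem \ref{thm:Restrictions}\ref{item:Nilpotent}, its action is not totally non-free. It is not essentially free either: the element $b_{\sigma,0}b_{\sigma,2}^{-1}$ moves the points $(4,y)$, and it fixes every point $(x,y)$ with $x$ odd.
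\end{example}

\end{document}
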